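\documentclass[a4paper,fontsize=11pt,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
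\newcommand{\PSL}{\operatorname{PSL}}

\title{On Harada's conjecture\\ on weak block orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Harada conjectured in 1981 that a set $J$ of irreducible characters of a finite group $G$ is a union of $p$-blocks whenever $\sum_{\chi\in J}\chi(1)\chi$ vanishes on the $p$-singular elements. We reduce this conjecture to groups whose largest $p$-solvable normal subgroup is central, and we prove it for all groups with a self-centralizing normal $p$-subgroup. In the second part we prove it for $p\ne5$ when the non-abelian composition factors of $G$ are groups $\PSL_2(q)$ with $p\nmid q$, and for $p=3$ when the composition factors have cyclic Sylow $3$-subgroups. The general conjecture remains open.
\end{abstract}

\textbf{Keywords:} Harada's conjecture, block orthogonality, central idempotents, lifts of Brauer characters\\
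\textbf{AMS classification:} 20C15, 20C20

\section{Introduction}
Let $G$ be a finite group and $p$ a prime. By a theorem of Osima, a subset $J\subseteq\Irr(G)$ is a union of $p$-blocks if and only if $\sum_{\chi\in J}\chi(x)\chi(y)=0$ for all $p$-regular $x\in G$ and all $p$-singular $y\in G$. The relation for $x=1$ is called \emph{weak block orthogonality}. Harada~\cite{Harada} proposed that this relation alone is enough (see also \cite[Conjecture~I]{Harada2}).

\begin{Conjecture}[Harada]\label{conj}
Let $J\subseteq\Irr(G)$ be such that $\sum_{\chi\in J}\chi(1)\chi$ vanishes on the $p$-singular elements of $G$. Then $J$ is a union of $p$-blocks.
\end{Conjecture}

The conjecture can be checked one block at a time. The earlier results closest to ours are the following:
\begin{itemize}
\item Harada~\cite{Harada} proved it for blocks with cyclic defect groups.
\item Kiyota and Okuyama~\cite{KO} proved it for $p$-solvable groups, where every irreducible Brauer character lifts by the Fong--Swan Theorem.
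\end{itemize}
For an approach by basic sets and for further special cases we refer to Ikeda~\cite{Ikeda} and to \cite{Harada2}.

The hypothesis of Conjecture~\ref{conj} does not pass to a normal subgroup $N$: on restriction, the characteristic function of $J$ turns into a function on $\Irr(N)$ with fractional values. We get around this by looking at all cosets of $N$ at once. The idempotent attached to $J$ satisfies a quadratic identity, the one from Kaplansky's theorem on traces of idempotents, and this identity forces equality in a convexity estimate. The outcome is a relative version of the Kiyota--Okuyama theorem with no restriction on the structure of $G/N$.

We do not settle Conjecture~\ref{conj} in full. In particular, our reduction stops at groups with several components and does not reach the almost simple groups.

The paper has two parts. In Section~2 we show that the conjecture holds for $G$ if it holds for $\C_G(\pcore_p(G))$ (Proposition~\ref{pcore}). Then we prove the relative theorem (Theorem~\ref{lift}) and deduce that the largest $p$-solvable normal subgroup of a minimal counterexample is a central $p'$-group (Theorem~\ref{min}). In Section~3 we treat normal products of groups $\PSL_2(q)$, where suitable lifts are not always available and a second prime is used instead. This leads to Theorem~\ref{main}, which proves the conjecture for two classes of groups defined only by their composition factors.

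\section{Normal subgroups and lifts of Brauer characters}

We use the notation of \cite{Isaacs,Navarro}. The set of $p$-regular elements of $G$ is $G^0$, and $\chi^0$ is the restriction of a character $\chi$ to $G^0$. Let $R$ be the localization of the ring of algebraic integers at a maximal ideal containing $p$. For $a=\sum_{g\in G}a(g)g\in\CC G$ and $X\subseteq G$ we set $a|_X:=\sum_{g\in X}a(g)g$. We call $a$ \emph{regular} if $a=a|_{G^0}$. A \emph{regular idempotent} is a regular central idempotent, where $0$ is allowed.

The central idempotents belonging to $\chi\in\Irr(G)$, to $J\subseteq\Irr(G)$ and to a block $B$ are $e_\chi$, $e_J$ and $e_B$. The hypothesis of Conjecture~\ref{conj} says that $e_J$ is regular. The conclusion says that $e_J\in RG$ (see \cite[Theorem~3.9]{Navarro}). So the conjecture asserts that every regular idempotent lies in $RG$.

Every central idempotent $e$ satisfies $e(g^{-1})=\overline{e(g)}$. Hence $e^2=e$ gives
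\begin{equation}\label{norm}
e(1)=\sum_{g\in G}|e(g)|^2.
\end{equation}

\begin{Lemma}\label{basic}
Let $a\in\Z(\CC G)$ and $H\le G$.
\begin{enumerate}[(i)]
\item If $a$ is regular and $B$ is a block of $G$, then $ae_B$ is regular.
\item Let $N\unlhd G$, and let $c$ be the central idempotent of an irreducible character or of a block of $N$. If $H$ contains the stabilizer of $c$, then $ac=a|_H\,c$.
\item If $a$ is an idempotent and $\psi\in\Irr(H)$, then $\omega_\psi(a|_H)=\psi^G(a)/\psi^G(1)\in[0,1]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The class functions vanishing off $G^0$ are spanned by the projective indecomposable characters, and each of these belongs to a single block. This proves (i). In (ii), both $a$ and $a|_H$ commute with $c$, and $cgc=0$ for $g\notin H$. The equation in (iii) is Frobenius reciprocity, and $\psi^G(a)$ is the trace of an idempotent matrix of size $\psi^G(1)$.
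\end{proof}

Our first result is well known for block idempotents.

\begin{Proposition}\label{pcore}
Let $P$ be a normal $p$-subgroup of $G$. Then every regular idempotent of $\CC G$ is supported on $\C_G(P)$. In particular, Conjecture~\ref{conj} holds for $G$ if it holds for $\C_G(P)$.
\end{Proposition}
\begin{proof}
Let $e$ be a regular idempotent with image $\overline{e}$ in $\CC[G/P]$, and let $g\in G^0$. By the Schur--Zassenhaus Theorem in $P\langle g\rangle$, the $p$-regular elements of $Pg$ are the $P$-conjugates of $g$. Thus $\overline{e}(Pg)=|P:\C_P(g)|\,e(g)$. Applying \eqref{norm} to $e$ and $\overline{e}$ we get
\[\sum_{g\in G}|e(g)|^2=e(1)=\overline{e}(1)=\sum_{g\in G}|P:\C_P(g)|\,|e(g)|^2.\]
So $e(g)\ne0$ implies $g\in\C_G(P)$.
\end{proof}

If $\C_G(P)\le P$, then $0$ and $1$ are the only regular idempotents and the conjecture holds for $G$. This applies for instance to $\mathbb{F}_p^n\rtimes H$ for every $H\le\GL_n(p)$.

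Now let $N\unlhd G$ be arbitrary, and fix $a\in\Z(\CC G)$. For a coset $x\in G/N$ let $M$ be the subgroup of $G$ with $M/N=\langle x\rangle$. Then $a|_x\in\Z(\CC M)$. If $\theta\in\Irr(N)$ is fixed by $x$, we choose an extension $\widetilde{\theta}\in\Irr(M)$ and put
\[f_\theta(x):=\omega_{\widetilde{\theta}}(a|_x).\]
Otherwise we put $f_\theta(x):=0$. Another choice of $\widetilde{\theta}$ multiplies $f_\theta(x)$ by $\lambda(x)$ for some $\lambda\in\Irr(M/N)$. The next lemma expresses the usual passage to an isomorphic character triple in terms of these numbers.

\begin{Lemma}\label{triple}
Let $\theta\in\Irr(N)$ be such that $ae_\theta$ is an idempotent. Then there exist a finite group $H$, a cyclic subgroup $Z\le\Z(H)$ with $H/Z=G_\theta/N$, and a central idempotent $e^*\in\CC H$ such that the following holds:
\begin{enumerate}[(i)]
\item For $h\in H$ the number $|Z|e^*(h)$ equals $f_\theta(hZ)$ times a root of unity.
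\item $|H:\Z(H)|\le|G:N\Z(G)|$.
\item If $\theta$ extends to $P$, where $P/N\in\Syl_p(G_\theta/N)$, then $p\nmid|Z|$.
\item $f_\theta(1)=\sum_{x\in G/N}|f_\theta(x)|^2$, and all $|G:N|f_\theta(x)$ are algebraic integers.
\item If $\ell$ is a prime and all $f_\theta(x)/\ell$ are integral over $\mathbb{Z}_{(\ell)}$, then $f_\theta=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $T:=G_\theta$. Let $\mathcal{P}$ be a projective representation of $T$ associated with $\theta$, with factor set $\alpha$ defined on $T/N$ (see \cite[Theorems~11.2 and 11.7]{Isaacs}). Let $m$ be the order of the cohomology class of $\alpha$. After rescaling $\mathcal{P}$ we may assume that $\alpha$ takes values in the group $Z$ of $m$-th roots of unity. In the situation of (iii) the class is trivial on a Sylow $p$-subgroup, so $p\nmid m$.

Let $\mathcal{A}$ be the algebra with basis $(u_x)_{x\in T/N}$ and multiplication $u_xu_y=\alpha(x,y)^{-1}u_{xy}$. Then
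\[\Gamma:\CC T\to\CC^{\theta(1)\times\theta(1)}\otimes\mathcal{A},\qquad g\mapsto\mathcal{P}(g)\otimes u_{Ng}\]
is an epimorphism of algebras with $\Gamma(e_\theta)=1$. By Schur's Lemma, $\mathcal{P}(a|_x)$ is a scalar $c(x)$. On the coset $x$, the map $\mathcal{P}$ agrees up to a root of unity with a representation affording $\widetilde{\theta}$. Hence $c(x)$ equals $f_\theta(x)$ times a root of unity, and $c(1)=f_\theta(1)$.

Set $\epsilon:=\sum_xc(x)u_x$. By Lemma~\ref{basic}(ii) we have $ae_\theta=a|_T\,e_\theta$, and $\Gamma$ maps this element to $1\otimes\epsilon$. So $\epsilon$ is a central idempotent of $\mathcal{A}$. Under the hypothesis of (v), the equation $\epsilon=\epsilon^k$ shows that $c(x)/\ell^k$ is integral over $\mathbb{Z}_{(\ell)}$ for every $k$. This forces $\epsilon=0$.

Let $H:=\{zu_x:z\in Z,\,x\in T/N\}$. The natural map $\CC H\to\mathcal{A}$ identifies $\mathcal{A}$ with a direct factor of $\CC H$. Under this identification $\epsilon$ becomes a central idempotent $e^*$ with $e^*(zu_x)=z^{-1}c(x)/|Z|$. This proves (i). Part (iv) follows from \eqref{norm} for $e^*$ and from the fact that the coefficients of $|H|e^*$ are algebraic integers. Finally, if $g\in\Z(G)$, then $\mathcal{P}(g)$ is scalar and $\Gamma(g)$ is central. Hence $u_{Ng}\in\Z(H)$, and (ii) follows.
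\end{proof}

Suppose that $x$ has $p'$-order and fixes $\theta$. Choose an extension $\widetilde{\phi}\in\IBr(M)$ for every $x$-invariant $\phi\in\IBr(N)$. The irreducible Brauer characters of $M$ over such a $\phi$ are the distinct characters $\lambda\widetilde{\phi}$ with $\lambda\in\Irr(M/N)$. Those over a non-invariant $\phi$ are induced from a proper subgroup containing $N$, so they vanish on $x$ (see \cite[Theorems~8.9 and 8.12, Corollary~8.20]{Navarro}). Let $m_{\phi\lambda}$ be the multiplicity of $\lambda\widetilde{\phi}$ in $\widetilde{\theta}^0$. Then
\begin{equation}\label{coset}
\widetilde{\theta}(g)=\sum_{\phi=\phi^x}\sum_{\lambda}m_{\phi\lambda}\lambda(x)\widetilde{\phi}(g)\quad(g\in x\cap G^0),\qquad\text{where}\quad\sum_\lambda m_{\phi\lambda}=d_{\theta\phi}.
\end{equation}

We call a $G$-invariant block $b$ of $N$ \emph{$G$-liftable} if there is a $G$-invariant subset $\mathcal{L}\subseteq\Irr(b)$ such that $\eta\mapsto\eta^0$ is a bijection $\mathcal{L}\to\IBr(b)$.

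\begin{Theorem}\label{lift}
Let $b$ be a $G$-liftable block of $N\unlhd G$, and let $e\in\CC G$ be a regular idempotent with $e=ee_b$. Define the functions $f_\theta$ with respect to $e$. Then
\[e|_x\in f_\theta(x)\,RG\]
for every $x\in G/N$ and every $\theta\in\Irr(b)$.
\end{Theorem}
\begin{proof}
Let $\theta\in\Irr(b)$. For $\eta\in\mathcal{L}$ set $w_\eta:=d_{\theta\eta^0}\,\eta(1)/\theta(1)$. These numbers are non-negative and their sum is $1$. We claim that
\begin{equation}\label{jensen}
|f_\theta(x)|^2\le\sum_{\eta\in\mathcal{L}}w_\eta|f_\eta(x)|^2\qquad(x\in G/N).
\end{equation}
The left hand side is $0$ unless $x$ has $p'$-order and fixes $\theta$, so assume this. Since $\mathcal{L}$ is $G$-invariant, $x$ fixes $\eta\in\mathcal{L}$ if and only if it fixes $\eta^0$. Thus we may use the characters $\widetilde{\eta}^0$ as the extensions in \eqref{coset}. Evaluating at the regular element $e|_x$ gives
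\begin{equation}\label{convex}
f_\theta(x)=\sum_{\eta=\eta^x}\sum_\lambda\frac{m_{\eta^0\lambda}\,\eta(1)}{\theta(1)}\,\lambda(x)f_\eta(x)+\sum_{\eta\ne\eta^x}w_\eta f_\eta(x),
\end{equation}
where the terms of the last sum are zero. This is a convex combination, and \eqref{jensen} follows from the convexity of $z\mapsto|z|^2$.

We sum \eqref{jensen} over all $x$. By Lemma~\ref{triple}(iv), the left hand side becomes $f_\theta(1)$ and the right hand side becomes $\sum_\eta w_\eta f_\eta(1)$. These two numbers are equal by \eqref{convex} with $x=1$. Therefore \eqref{jensen} is an equality for every $x$.

Now fix $x$. If $x$ does not have $p'$-order, then $e|_x=0$ and there is nothing to prove. So let $x$ have $p'$-order. If $x$ moves $\theta$, then equality in \eqref{jensen} gives $f_\eta(x)=0$ whenever $w_\eta>0$. If $x$ fixes $\theta$, then strict convexity shows that every point occurring with positive weight in \eqref{convex} equals $f_\theta(x)$. In both cases, $d_{\theta\eta^0}\ne0$ implies $f_\theta(x)=\lambda(x)f_\eta(x)$ for some $\lambda\in\Irr(M/N)$. The decomposition matrix of $b$ is indecomposable. Hence the numbers $f_\theta(x)$ with $\theta\in\Irr(b)$ differ from each other only by $|M:N|$-th roots of unity. Let $c$ be one of them.

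Suppose that $c=0$. Every irreducible character of $M$ over $b$ is either an extension of some $\theta$ or vanishes on $x$. So all irreducible characters of $M$ vanish at the central element $e|_x=e|_x\,e_b$, and $e|_x=0$.

Suppose that $c\ne0$. Then $x$ fixes every $\theta\in\Irr(b)$, and we can choose all extensions $\widetilde{\theta}$ such that $f_\theta(x)=c$. With this choice only $\lambda=1$ has positive weight in \eqref{convex}, that is,
\[\widetilde{\theta}^0=\sum_{\eta\in\mathcal{L}}d_{\theta\eta^0}\,\widetilde{\eta}^0\qquad(\theta\in\Irr(b)).\]
The sets $J_\lambda:=\{\lambda\widetilde{\theta}:\theta\in\Irr(b)\}$ partition the irreducible characters of $M$ over $b$. By the last equation, characters in different sets have no Brauer constituent in common. So each $J_\lambda$ is a union of blocks of $M$, and
\[e|_x=c\sum_{\lambda\in\Irr(M/N)}\lambda(x)e_{J_\lambda}\in c\,RM.\qedhere\]
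\end{proof}

The proof shows that $e$ is supported on cosets over which $b$ splits completely. For block idempotents this phenomenon belongs to Dade's theory of block extensions~\cite{DadeExt}. If $N$ is a $p'$-group, the following corollary amounts to the second Fong reduction.

\begin{Corollary}\label{down}
Let $b$ be a $G$-liftable block of $N\unlhd G$. There is a central extension $H$ of a subgroup of $G/N$ by a cyclic $p'$-group such that $|H:\Z(H)|\le|G:N\Z(G)|$ and the following holds: if Conjecture~\ref{conj} is true for $H$, then it is true for all blocks of $G$ covering $b$. If $b$ is the principal block, one can take $H=G/N$.
\end{Corollary}
\begin{proof}
Let $P/N\in\Syl_p(G/N)$. The unique block of $P$ covering $b$ has defect $d(b)+\log_p|P:N|$ (see \cite[Corollary~9.6 and Theorem~9.17]{Navarro}). Hence a character of height zero in this block restricts to some $\theta\in\Irr(b)$. If $b$ is principal, we take $\theta=1_N$. Let $H$ be as in Lemma~\ref{triple}; this group depends only on $\theta$.

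Let $e=ee_b$ be a regular idempotent. By parts (i) and (iii) of Lemma~\ref{triple}, $e^*$ is a regular idempotent of $\CC H$. So $e^*\in RH$, and $f_\theta(x)\in R$ for all $x$. Now Theorem~\ref{lift} gives $e\in RG$.
\end{proof}

\begin{Theorem}\label{min}
Let $\mathcal{C}$ be a class of finite groups closed under subgroups, quotients and central extensions. Suppose that $G\in\mathcal{C}$ is a counterexample to Conjecture~\ref{conj} with first $|G:\Z(G)|$ and then $|G|$ minimal. Let $B$ be a block of $G$ for which the conjecture fails. Then the following holds:
\begin{enumerate}[(i)]
\item For every $N\unlhd G$, the block $B$ covers a unique block $b$ of $N$. If $N\not\le\Z(G)$, then $b$ is not $G$-liftable.
\item $\Z(G)$ is a cyclic $p'$-group, and $B$ covers a faithful character of $\Z(G)$.
\item $\Z(G)$ is the largest $p$-solvable normal subgroup of $G$.
\item $G$ has a component. Let $L$ be a component with normal closure $N$, and let $b$ be as in (i). Then the block of $L$ covered by $b$ is not $\N_G(L)$-liftable.
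\end{enumerate}
\end{Theorem}
\begin{proof}
Such a block $B$ exists by Lemma~\ref{basic}(i). Let $e=ee_B$ be a regular idempotent outside $RG$.

Let $b$ be a block of $N$ covered by $B$, with stabilizer $T$. By Lemma~\ref{basic}, $ee_b=e|_T\,e_b$ is a regular idempotent of $\CC T$. If $T<G$, then $ee_b\in RT$ by minimality. This is impossible, because $e$ is a sum of conjugates of $ee_b$. So $b$ is $G$-invariant, and the rest of (i) follows from Corollary~\ref{down}.

The unique block of $\pcore_p(G)$ is principal and $G$-liftable. By the last assertion of Corollary~\ref{down} and minimality, $\pcore_p(G)=1$. The block of $\pcore_{p'}(G)$ covered by $B$ consists of a single character $\theta$ and is $G$-liftable. So $\pcore_{p'}(G)=\Z(G)$ by (i). The argument for $\pcore_p(G)$ also shows that $\Ker(\theta)=1$. This proves (ii). Since $\pcore_{p'p}(G)=\Z(G)\times\pcore_p(G)=\Z(G)$, we obtain (iii).

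As $G$ is not a $p'$-group, we have $G\ne\Z(G)$. The Fitting subgroup of $G$ is central, so $G$ has a component $L$. Write $N=L_1\cdots L_w$ with distinct conjugates $L_i=L^{g_i}$ and $g_1=1$. Then $N$ is a quotient of $L_1\times\ldots\times L_w$ by a central $p'$-subgroup. Hence $b$ covers a unique block $b_i$ of $L_i$, and the irreducible ordinary and Brauer characters of $b$ are the products of those of the $b_i$. If $\mathcal{L}$ were an $\N_G(L)$-invariant set of lifts for $b_1$, then $\mathcal{L}^{g_1}\times\ldots\times\mathcal{L}^{g_w}$ would be a $G$-invariant set of lifts for $b$. This contradicts (i).
\end{proof}

\section{Groups with small composition factors}

In this section $S=\PSL_2(q)$ is simple, and $p$ divides $|S|$ but not $q$. The blocks and decomposition numbers of $S$ and of $\SL_2(q)$ can be found in \cite{Bonnafe,Burkhardt}. In two cases the principal block $B_0(S)$ may fail to have an invariant set of lifts. For each of them we fix a set $\mathcal{D}\subseteq\Irr(B_0(S))$ of characters of a common degree $d$, and a further character $\sigma\in\Irr(B_0(S))$.
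\begin{enumerate}[(I)]
\item $p$ is odd and divides $q+1$. Here $\mathcal{D}$ consists of the Steinberg character, and $d=q$. The character $\sigma$ has degree $q-1$ and values $-\mu(u)-\mu(u)^{-1}$ on the non-trivial elements $u$ of a cyclic Sylow $p$-subgroup, where $\mu$ is a faithful linear character of that subgroup.
\item $p=2$ and $q\equiv1\pmod 4$. Here $\mathcal{D}$ consists of the two characters of degree $d=(q+1)/2$, and $\sigma$ is the Steinberg character.
\end{enumerate}
We only need the following properties, which hold in both cases:
\begin{enumerate}[(a)]
\item $\sigma^0+1=\sum_{\delta\in\mathcal{D}}\delta^0$. In particular, $\sigma(1)$ is prime to $d$.
\item $\mathcal{D}$ is $\Aut(S)$-invariant, and $\IBr(B_0(S))$ consists of the distinct characters $1$ and $\delta^0-1$ with $\delta\in\mathcal{D}$.
\item $\Out(S)$ is abelian of order less than $d$.
\item A $p'$-element of $\Out(S)$ which fixes $\sigma$ is induced by an automorphism centralizing a Sylow $p$-subgroup of $S$.
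\end{enumerate}
To see (d) in case (I), choose the automorphism such that it normalizes the Sylow subgroup. Since it fixes $\sigma$, it centralizes or inverts this subgroup, and inversion is induced by an element of $S$. In case (II) the element is induced by a field automorphism of odd order, whose centralizer has odd index in $S$.

\begin{Proposition}\label{psl}
Let $N=L_1\times\ldots\times L_w$ be a minimal normal subgroup of $G$ with $L_i\cong S$, where (I) or (II) holds. If Conjecture~\ref{conj} is true for $G/N$, then it is true for every block $B$ of $G$ covering the principal block of $N$.
\end{Proposition}
\begin{proof}
We identify each $L_i$ with $S$. Let $e=ee_B$ be a regular idempotent. Its image $\overline{e}$ in $\CC[G/N]$ is a regular idempotent, so $\overline{e}\in R[G/N]$.

\emph{Step 1: Every coset in the support of $\overline{e}$ contains an element centralizing a Sylow $p$-subgroup of $N$.}

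Let $G_1:=\N_G(L_1)$ and $C:=\C_G(L_1)$. Let $U/L_1C$ be the Hall $p'$-subgroup of the stabilizer of $\sigma$ in the abelian group $G_1/L_1C$. By (d), the group $U/C$ is the product of its normal subgroup $S$ and the centralizer of a Sylow $p$-subgroup, and its quotient by $S$ is an abelian $p'$-group. In this situation Alperin's theorem~\cite{Alperin} says that restriction to $S$ gives bijections between the irreducible ordinary characters, and between the irreducible Brauer characters, of the two principal blocks. So $\sigma$ and the $\delta\in\mathcal{D}$ have extensions $\widehat{\sigma},\widehat{\delta}\in\Irr(U/C)$ with $\widehat{\sigma}^0+1=\sum_\delta\widehat{\delta}^0$.

For $\chi\in\Irr(U)$ set $s(\chi):=\omega_\chi(e|_U)\in[0,1]$. Let $\psi\in\Irr(U/N)$. By Gallagher's Theorem, $\widehat{\sigma}\psi$ and $\widehat{\delta}\psi$ are irreducible. Since $e|_U$ is regular, we get
\begin{equation}\label{line}
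\sigma(1)s(\widehat{\sigma}\psi)+s(\psi)=d\sum_{\delta\in\mathcal{D}}s(\widehat{\delta}\psi).
\end{equation}
The inertia group of $\theta:=\sigma\times1\times\ldots\times1$ contains $U$, and all its $p$-regular elements lie in $U$. So $e|_U\,e_\theta=ee_\theta$ is an idempotent by Lemma~\ref{basic}(ii). This shows $s(\widehat{\sigma}\psi)\in\{0,1\}$.

In case (II) we have $e|_U=e|_{G_1}$, and the same argument gives $s(\widehat{\delta}\psi)\in\{0,1\}$. Then $s(\psi)$ is an integer by \eqref{line}.

In case (I) we have $\mathcal{D}=\{\delta\}$, and $G_1$ is the inertia group of $\delta\times1\times\ldots\times1$. The irreducible constituents of $(\widehat{\delta}\psi)^{G_1}$ therefore induce irreducibly to $G$. Their degrees are multiples of $(\widehat{\delta}\psi)(1)$, because $U\unlhd G_1$. By Lemma~\ref{basic}(iii), $|G_1:U|\,s(\widehat{\delta}\psi)$ is an integer. Now \eqref{line} reads
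\[q\bigl(s(\widehat{\delta}\psi)-s(\widehat{\sigma}\psi)\bigr)=s(\psi)-s(\widehat{\sigma}\psi).\]
The right hand side has absolute value at most $1$, and $|G_1:U|<q$ by (c). So both sides vanish.

In either case $s(\psi)\in\{0,1\}$ for all $\psi\in\Irr(U/N)$. Thus $\overline{e}|_{U/N}$ is a central idempotent of $\CC[U/N]$. It has the same coefficient at $1$ as $\overline{e}$, so it equals $\overline{e}$ by \eqref{norm}. Being central, $\overline{e}$ is supported on every conjugate of $U/N$. The claim follows by applying (d) to each factor $L_i$.

\emph{Step 2: We may assume that $\overline{e}=0$.}

Let $x$ lie in the support of $\overline{e}$, and let $M/N=\langle x\rangle$. This is a $p'$-group. By Step~1, $x$ contains an element whose class in $M$ has $p'$-size. Evaluating central characters at this class, we see that distinct characters of $M/N$ lie in distinct blocks of $M$. Hence the element
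\[v_x:=|M:N|\;e_{B_0(M)}|_x\in RG\]
has image $x$ in $\CC[G/N]$. Its definition is compatible with conjugation in $G$. So $v:=\sum_x\overline{e}(x)v_x$ lies in $\Z(RG)$ and has image $\overline{e}$.

For $\chi\in\Irr(B)$ with $N\le\Ker(\chi)$ it follows that $\omega_\chi(v)=\omega_\chi(e)\in\{0,1\}$. These values are congruent modulo the maximal ideal of $R$, so they are all equal. After replacing $e$ by $e_B-e$ if necessary, we have $\overline{e}=0$.

\emph{Step 3: $e=0$.}

Let $\mathcal{E}:=\{1\}\cup\mathcal{D}$, and regard $\mathcal{E}^w$ as a subset of $\Irr(N)$. We show that $ee_\beta=0$ for all $\beta\in\mathcal{E}^w$, by induction on the number $m$ of non-trivial factors of $\beta$. The case $m=0$ is Step~2.

Let $m\ge1$, and suppose that the first $m$ factors are the non-trivial ones. Write $N=A\times A^*$ with $A:=L_1\times\ldots\times L_m$. Set $G_A:=\N_G(A)$, $C:=\C_G(A)$ and $K:=A\times C\unlhd G_A$. Fix $\gamma\in\Irr(C/A^*)$. We define the functions $f_{\alpha\times\gamma}$ on $G_A/K$ with respect to the element $a:=e|_{G_A}$, and note two facts.
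\begin{itemize}
\item If no factor of $\alpha\in\Irr(A)$ is trivial, then the inertia group of $\alpha\times1_{A^*}$ lies in $G_A$. So $ae_{\alpha\times\gamma}=ee_{\alpha\times\gamma}$ is an idempotent, and Lemma~\ref{triple} applies.
\item If $\alpha\in\mathcal{E}^m$ has a trivial factor, then $ee_{\alpha\times1_{A^*}}=0$ by induction. So $e|_x\,e_{\alpha\times\gamma}=0$ for every coset $x$ of $K$, and $f_{\alpha\times\gamma}=0$.
\end{itemize}

Let $\tau:=\sigma\times\ldots\times\sigma\in\Irr(A)$. Let $x\in G_A/K$ be a $p'$-element fixing $\tau\times\gamma$, and let $M/K=\langle x\rangle$. Choose an extension $\widetilde{\gamma}$ of $\gamma$ to $M/A$, and extensions $\widetilde{\alpha}$ to $M/C$ of the $x$-invariant characters $\alpha\in\Irr(A)$. Then $\widetilde{\alpha}\widetilde{\gamma}$ extends $\alpha\times\gamma$.

For $\alpha\in\mathcal{E}^m$ let $\phi_\alpha$ be the Brauer character obtained by replacing each factor $\delta\in\mathcal{D}$ with $\delta^0-1$. By (b), the map $\alpha\mapsto\phi_\alpha$ is an $x$-equivariant bijection onto $\IBr(B_0(A))$. Moreover, $\alpha^0-\phi_\alpha$ is a sum of characters $\phi_{\alpha'}$ where $\alpha'$ has fewer non-trivial factors. We apply \eqref{coset} in $M/C$. On the $p$-regular elements of $x$ it expresses the $\widetilde{\alpha}$ in terms of the $\widetilde{\phi}_\alpha$, for $x$-invariant $\alpha\in\mathcal{E}^m$, by a triangular matrix of algebraic integers with roots of unity on the diagonal. It also expresses $\widetilde{\tau}$ in terms of the $\widetilde{\phi}_\alpha$. Hence $\widetilde{\tau}=\sum_\alpha c_\alpha\widetilde{\alpha}$ on these elements, with algebraic integers $c_\alpha$. Multiplying by $\widetilde{\gamma}$ and evaluating at $e|_x$, we obtain
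\begin{equation}\label{ladic}
\sigma(1)^mf_{\tau\times\gamma}(x)=d^m\sum_{\substack{\alpha\in\mathcal{D}^m\\\alpha^x=\alpha}}c_\alpha f_{\alpha\times\gamma}(x).
\end{equation}
On all remaining cosets $f_{\tau\times\gamma}$ vanishes.

By (c) there is a prime $\ell$ with $d_\ell>\lvert\Out(S)\rvert_\ell$, and $\ell\nmid\sigma(1)$ by (a). The index $|G_A:K|$ divides $\lvert\Out(S)\rvert^mm!$, and $(m!)_\ell<\ell^m$. Therefore $|G_A:K|_\ell<(d^m)_\ell$. By \eqref{ladic} and Lemma~\ref{triple}(iv), all $f_{\tau\times\gamma}(x)/\ell$ are integral over $\mathbb{Z}_{(\ell)}$. So $f_{\tau\times\gamma}=0$ by Lemma~\ref{triple}(v).

For $x=1$ we have $c_\alpha=1$ for all $\alpha\in\mathcal{D}^m$ by (a). The numbers $f_{\alpha\times\gamma}(1)$ are non-negative, so they all vanish by \eqref{ladic}. By Lemma~\ref{basic}(iii) this means $(\alpha\times\gamma)^G(e)=0$, that is, $ee_{\alpha\times\gamma}=0$. Summing over $\gamma$ gives $ee_{\alpha\times1_{A^*}}=0$ and completes the induction.

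In particular, every $\beta\in\mathcal{E}^w$ vanishes at the regular element $e|_N$. By (b), the restrictions $\beta^0$ span the Brauer characters of $B_0(N)$. Hence all characters of $B_0(N)$ vanish at $e|_N$, and $e|_N=0$. Now $e=0$ by \eqref{norm}.
\end{proof}

\begin{Theorem}\label{main}
Conjecture~\ref{conj} holds for $G$ if every non-abelian composition factor $S$ of $\C_G(\pcore_p(G))$ of order divisible by $p$ satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $p=3$ and $S$ has cyclic Sylow $3$-subgroups;
\item $p\ne5$ and $S\cong\PSL_2(q)$ with $p\nmid q$.
\end{enumerate}
\end{Theorem}
\begin{proof}
By Proposition~\ref{pcore}, it suffices to treat the class $\mathcal{C}$ of groups all of whose non-abelian composition factors of order divisible by $p$ satisfy (i) or (ii). By Dickson's theorem \cite[II.8.27]{Huppert}, a non-abelian simple section of $\PSL_2(q)$ is a group $\PSL_2(q_0)$ in the same characteristic or $A_5\cong\PSL_2(5)$. So $\mathcal{C}$ is closed under subgroups, quotients and central extensions.

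Assume that the conjecture fails in $\mathcal{C}$. Let $G$, $B$, $L$ and $N$ be as in Theorem~\ref{min}, and let $b_1$ be the block of $L$ in part (iv) of that theorem. Then $\Z(L)\le\Z(G)$ is a $p'$-group, and $p$ divides the order of $S:=L/\Z(L)$. Since $b_1$ is not $\N_G(L)$-liftable, it has positive defect.

Suppose first that (i) holds. Then $b_1$ has a cyclic defect group $D$ and inertial index $1$ or $2$. By Dade's theory~\cite{DadeCyc}, the characters of $b_1$ can be labelled as follows. The non-exceptional characters are $3$-rational. The exceptional characters correspond to the orbits of the inertial quotient on $\Irr(D)\setminus\{1\}$, compatibly with the Galois automorphisms which fix the $3'$-roots of unity.

If the inertial index is $1$, then $b_1$ has exactly one $3$-rational character, and this character lifts the unique Brauer character. If the inertial index is $2$, then each of the three vertices of the Brauer tree carries exactly one $3$-rational character, and those at the two leaves lift the two Brauer characters. In both cases every $\phi\in\IBr(b_1)$ has a unique $3$-rational lift. These lifts form an $\N_G(L)$-invariant set, a contradiction.

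Now suppose that (ii) holds. As $\PSL_2(4)\cong\PSL_2(5)$ and $p\ne5$, we may assume that $q\ne4$. Then $L$ is $\PSL_2(q)$ or $\SL_2(q)$, or else $p=2$ and $L=3.A_6$. In the last case $b_1$ is faithful by Theorem~\ref{min}(ii). Its ordinary characters have degrees $3,3,6,9,15$, and each of its Brauer characters, of degrees $3,3,9$, has a unique lift (see \cite{Atlas}). This is again a contradiction.

In the other cases, \cite{Bonnafe,Burkhardt} leave the following possibilities for $b_1$:
\begin{itemize}
\item $l(b_1)=1$, and $\Irr(b_1)$ consists of Deligne--Lusztig characters $\pm R_T(\mu\nu)$, where $\mu$ is fixed of $p'$-order with $\mu^2\ne1$ and $\nu$ has $p$-power order. The lift with $\nu=1$ is fixed by all automorphisms of $L$ which fix $b_1$.
\item $p$ is odd, and the Brauer tree has two edges with the exceptional vertex in the middle. Then every Brauer character has a unique lift.
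\item $p=2$, $q\equiv3\pmod4$ and $b_1$ is principal. Then the Brauer characters, of degrees $1$, $(q-1)/2$, $(q-1)/2$, have unique lifts.
\item $b_1$ is principal, and (I) or (II) holds.
\end{itemize}
In the first three cases $b_1$ is $\N_G(L)$-liftable. So the last case holds, and $\Z(L)=1$ by Theorem~\ref{min}(ii). Then $N$ is a minimal normal subgroup of $G$, and $B$ covers the principal block of $N$. The conjecture is true for $G/N$ by minimality. By Proposition~\ref{psl} it is true for $B$, which is the final contradiction.
\end{proof}

The prime $5$ is excluded because of the faithful $5$-block of $\SL_2(5)$. Its Brauer character of degree $2$ has two lifts, and the outer automorphism interchanges them. Neither Theorem~\ref{lift} nor Proposition~\ref{psl} covers all extensions of products of this block.

\begin{thebibliography}{99}
\bibitem{Alperin} J. L. Alperin, \emph{Isomorphic blocks}, J. Algebra \textbf{43} (1976), 694--698.
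\bibitem{Bonnafe} C. Bonnaf\'e, \emph{Representations of $\SL_2(\mathbb{F}_q)$}, Springer, London, 2011.
\bibitem{Burkhardt} R. Burkhardt, \emph{Die Zerlegungsmatrizen der Gruppen $\PSL(2,p^f)$}, J. Algebra \textbf{40} (1976), 75--96.
\bibitem{DadeCyc} E. C. Dade, \emph{Blocks with cyclic defect groups}, Ann. of Math. (2) \textbf{84} (1966), 20--48.
\bibitem{DadeExt} E. C. Dade, \emph{Block extensions}, Illinois J. Math. \textbf{17} (1973), 198--272.
\bibitem{Harada} K. Harada, \emph{A conjecture and a theorem on blocks of modular representation}, J. Algebra \textbf{70} (1981), 350--355.
\bibitem{Harada2} K. Harada, \emph{Revisiting character theory of finite groups}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{13} (2018), 383--395.
\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.
\bibitem{Ikeda} K. Ikeda, \emph{Basic sets and degree equations for blocks of finite groups}, RIMS K\^oky\^uroku \textbf{877} (1994).
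\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.
\bibitem{Atlas} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.
\bibitem{KO} M. Kiyota and T. Okuyama, \emph{A note on a conjecture of K. Harada}, Proc. Japan Acad. Ser. A \textbf{57} (1981), 128--129.
\bibitem{Navarro} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.
\end{thebibliography}

\end{document}
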